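# A short proof of Georgiev's lower bound for the inner radius of nodal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev proved that on a closed real-analytic Riemannian manifold, every nodal domain of a Laplace eigenfunction with eigenvalue $\lambda$ contains a ball of radius $c/\lambda$ near its maximum point. We prove this, with the ball centred at the maximum point, by Lagrange interpolation along a geodesic. The only result of substance that we quote is the analyticity of harmonic functions. We also give a short proof of Georgiev's second theorem, on good cubes in smooth manifolds.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. Let $u\not\equiv0$ be a real solution of $\Delta u+\lambda u=0$, with $\lambda>0$. A *nodal domain* $\Omega$ is a component of $\{u\neq0\}$. Its inner radius $\operatorname{inrad}\Omega$ is the largest radius of a geodesic ball contained in it.

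**Theorem 1.** *Suppose $(M,g)$ is real-analytic. There are $c_1,c_2>0$, depending only on $(M,g)$, with the following property. If $\Omega$ is a nodal domain and $x_0$ is any point where $|u|$ attains its maximum over $\Omega$, then*
$$B(x_0,c_1/\lambda)\subset\Omega\qquad\text{and}\qquad \operatorname{inrad}\Omega\le c_2/\sqrt\lambda .$$

This contains Georgiev's theorem [G, Theorem 1.1], which places the ball within a wavelength of $x_0$. The other theorem of that paper, [G, Theorem 1.3], is independent of it and is proved in Section 5.

### Previous results

The upper bound is classical. For smooth metrics, Mangoubi [Man] proved a lower bound $c\lambda^{-\alpha(n)}$, where $\alpha(n)\to\infty$ as $n\to\infty$. We know of three proofs that reach $c/\lambda$ in all dimensions. All three use the Donnelly–Fefferman growth bound [DF], together with the Georgiev–Mukherjee capacity estimate, which gives an almost inscribed ball at $x_0$ [GM].

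* **Georgiev [G]** subdivides the almost inscribed ball into small cubes. He applies a theorem from [DF, JM] saying that a holomorphic function of several variables with controlled growth is comparable to its local averages off a small set. He concludes with a lower bound for the volume of each sign in a good cube.
* **Charron and Mangoubi [CM]** obtain, for smooth metrics, a ball of radius $c\lambda^{-1/2}(\log\lambda)^{-(n-2)/2}$ centred at $x_0$. They iterate the Logunov–Malinnikova Remez inequality [LM] along a chain of balls and then apply a gradient estimate. This is the shortest earlier route to Theorem 1 that we know.
* **Charron [C]** adds rearrangement estimates for capacity and obtains the best known radius: $c\lambda^{-1/2}(\log\log\lambda)^{-1/2}$ for $n=3$, and $c\lambda^{-1/2}(\log\lambda)^{-(n-3)/2}$ for $n\ge4$. He also shows that the bound $c\lambda^{-1/2}$ fails on flat tori.

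### What is new

The contribution is the proof. The bounds in [CM, C] are stronger than Theorem 1, and we do not recover them.

Normalize $u(x_0)=1$. Given $x$ near $x_0$, we find about $\sqrt\lambda$ points on one geodesic through $x$ at which $u$ is close to $1$. Interpolating at these points shows that $u(x)$ is close to $1$. The key is to space the points by *logarithmic* measure. Each interpolation weight is then no larger in modulus than the corresponding weight for equally spaced points, so the exponential loss in a Remez inequality never appears.

The proof uses no capacity, heat flow, cube decomposition, Remez inequality for measurable sets, iteration or final gradient estimate. Its two lemmas come from the divergence theorem and the residue theorem. It also uses two classical facts, holomorphic extension and a growth bound. We prove both in Section 4, so that no work is left in a citation.

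Two ideas are borrowed. Lemma 2 is a mean-value form of the almost inscribed ball of [GM]; see [Mu] for a related volume bound proved by optional stopping. Choosing Lagrange nodes inside a measurable set, spaced by Lebesgue measure, is a classical way to prove the Remez inequality; see for example [Mar, Lemma A.1].

## 2. Conventions and two classical facts

In Sections 2–4 the metric is analytic. The constants $c,C>0$ depend only on $(M,g)$ and may change from line to line. We use freely that $\lambda\ge\lambda_1(M)>0$. Theorem 1 is unaffected by multiplying $g$ by a constant. After one such rescaling, depending only on $(M,g)$, the following hold.

**(A)** *For every unit-speed geodesic $\sigma:\mathbb R\to M$, the function $u\circ\sigma$ extends holomorphically to the strip $|\operatorname{Im}z|<2$. There it is bounded by $e^{C\sqrt\lambda}\|u\|_\infty$.*

**(B)** (Donnelly–Fefferman) *For $p\in M$ and $0<s\le\frac12$,*
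$$\|u\|_\infty\le s^{-C\sqrt\lambda}\sup_{B(p,s)}|u| .$$

## 3. Proof of Theorem 1

Normalize $u(x_0)=1$, so that $0<u\le1$ in $\Omega$. Define
$$w=1-u^3\ \text{ in }\Omega,\qquad w=1\ \text{ outside }\Omega .$$
Then $w\ge0$ and $w(x_0)=0$. Also $w\in C^2(M)$, because $u^3$ and its first two derivatives vanish on $\partial\Omega$. Let $r_0$ be half the injectivity radius of $M$.

**Lemma 2.** *For $0<r\le r_0$, we have $\displaystyle I(r):=\int_{\partial B(x_0,r)}w\le C\lambda r^{n+1}$.*

*Proof.* In $\Omega$ we have $\Delta w=3\lambda u^3-6u|\nabla u|^2\le3\lambda$, and elsewhere $\Delta w=0$. The mean curvature $H$ of $\partial B(x_0,r)$ is at most $(n-1)/r+C_0$, with $C_0=C_0(M,g)$. By the divergence theorem and $w\ge0$,
$$I'(r)=\int_{B(x_0,r)}\Delta w+\int_{\partial B(x_0,r)}Hw\le C\lambda r^n+\Big(\frac{n-1}{r}+C_0\Big)I(r).$$
So $e^{-C_0r}r^{1-n}I(r)$ has derivative at most $C\lambda r$. It tends to $0$ as $r\to0$, because $w(x_0)=0$. Integrating gives the claim. ∎

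**Lemma 3.** *Let $m\ge2$ be an integer, and let $f$ be holomorphic near the closed unit disc. Suppose $E\subset(0,1/m]$ is compact and*
$$\int_E\frac{dt}{t}\ge\log m,\qquad |f(t)|+|f(-t)|\le\frac{mt}{2}\quad\text{for }t\in E .$$
*Then $\displaystyle |f(0)|\le\tfrac14+m^{-m}\max_{|z|=1}|f(z)|$.*

*Proof.* The function $\Phi(t)=\int_{E\cap(0,t]}dr/r$ is continuous, nondecreasing and constant on the gaps of $E$. Hence there are $t_1<\dots<t_m$ in $E$ with $\Phi(t_j)=\log j$. For $i>j$ we have $\log(t_i/t_j)\ge\Phi(t_i)-\Phi(t_j)$, that is,
$$\frac{t_i}{t_j}\ge\frac ij\qquad(i>j). \tag{1}$$
In particular, $t_j\le jt_m/m\le j/m^2$.

Put $L_j=\prod_{i\ne j}(1-t_j^2/t_i^2)^{-1}$. The residue theorem gives the interpolation formula
$$f(0)=\sum_{j=1}^mL_j\,\frac{f(t_j)+f(-t_j)}2+\frac1{2\pi \mathrm i}\oint_{|z|=1}\frac{f(z)\,dz}{z\prod_{j=1}^m(1-z^2/t_j^2)} . \tag{2}$$
On the unit circle, $|1-z^2/t_j^2|\ge m^2-1\ge m$. So the last term has modulus at most $m^{-m}\max_{|z|=1}|f|$.

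By (1), $|1-t_j^2/t_i^2|\ge|1-j^2/i^2|$, both when $i>j$ and when $i<j$. Therefore
$$|L_j|\le\prod_{i\ne j}\frac{i^2}{|i-j|\,(i+j)}=2b_j,\qquad b_j:=\frac{(m!)^2}{(m-j)!\,(m+j)!}.$$
With $b_{m+1}=0$, we have $2jb_j=(m+j)b_j-(m+j+1)b_{j+1}$. This telescopes to $\sum_{j=1}^m2jb_j=(m+1)b_1=m$. The sum in (2) thus has modulus at most
$$\sum_{j=1}^m2b_j\,\frac{mt_j}4\le\frac1{4m}\sum_{j=1}^m2jb_j=\frac14 .\qquad∎$$

### The inscribed ball

Let $K=K(M,g)$ be a large constant, and set
$$m=\lceil K\sqrt\lambda\,\rceil,\qquad s=\frac1{3m^2},\qquad B=B(x_0,s),\qquad S=\sup_B|u|\ge1 .$$
We take $K$ large enough that $m\ge2$ and $2/m\le r_0$. The constants $C$ below do not depend on $K$.

Fix $x\in B$. If $d(x,y)\ge s$, then $d(x_0,y)\le2d(x,y)$. Use polar coordinates about $x$, then about $x_0$, and apply Lemma 2:
$$\int_{S_xM}\int_s^{1/m}w(\exp_xt\xi)\,\frac{dt}{t^2}\,d\xi\le C\int_{s\le d(x,y)\le1/m}\frac{w(y)\,dy}{d(x,y)^{n+1}}\le C\int_0^{2/m}\frac{I(r)}{r^{n+1}}\,dr\le\frac{C\lambda}m .$$
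Here $S_xM$ is the unit sphere in $T_xM$. Averaging over pairs $\pm\xi$, we find a unit-speed geodesic $\sigma$ with $\sigma(0)=x$ such that $W(t)=w(\sigma(t))+w(\sigma(-t))$ satisfies
$$\int_s^{1/m}W(t)\,\frac{dt}{t^2}\le\frac{C\lambda}m\le\frac m2 ,$$
provided $K$ is large.

Let $E=\{t\in[s,1/m]:W(t)\le mt/2\}$, a compact set. On $[s,1/m]\setminus E$ we have $1/t\le2W(t)/(mt^2)$. Hence
$$\int_E\frac{dt}t\ge\log(3m)-1>\log m .$$
For $t\in E$ we have $W(t)\le\frac12$. So both points $\sigma(\pm t)$ lie in $\Omega$, where $0\le1-u\le w$. Thus Lemma 3 applies to $f=1-u\circ\sigma$, extended by (A).

By (A) and (B),
$$\max_{|z|=1}|f|\le1+e^{C\sqrt\lambda}(3m^2)^{C\sqrt\lambda}S\le m^{C\sqrt\lambda}S .$$
For large $K$ we have $m-C\sqrt\lambda\ge2$, and Lemma 3 gives
$$|1-u(x)|\le\frac14+\frac S4\qquad\text{for every }x\in B . \tag{3}$$
Taking the supremum over $x$ yields $S\le\frac54+\frac S4$, so $S\le\frac53$. Then (3) gives $u\ge\frac13$ on $B$. Since $B$ is connected and contains $x_0$, it lies in $\Omega$. Its radius is $1/(3m^2)\ge 1/(12K^2\lambda)$.

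### The upper bound

This is the classical argument. Suppose $B(p,R)\subset\Omega$. Since $u$ changes sign, $R\le\operatorname{diam}M$. Let $\eta=(R/2-d(p,\cdot))_+$ and test the equation against $\eta^2/u$:
$$\lambda\int\eta^2=\int\nabla u\cdot\nabla\frac{\eta^2}u=\int|\nabla\eta|^2-\int\Big|\nabla\eta-\frac\eta u\nabla u\Big|^2\le\int|\nabla\eta|^2 .$$
Thus $\lambda(R/4)^2\operatorname{Vol}B(p,R/4)\le\operatorname{Vol}B(p,R/2)$. Balls of radius $r\le\operatorname{diam}M$ have volume comparable to $r^n$, so $\lambda R^2\le C$. This proves Theorem 1. ∎

## 4. Proofs of the classical facts

We quote one textbook theorem: *solutions of a homogeneous linear elliptic equation with real-analytic coefficients are real-analytic* [H, Theorem 7.5.1]. We also use the standard fact that uniform convergence of harmonic functions implies local convergence of all derivatives.

**Proof of (A).** Let $X$ be the Banach space of bounded harmonic functions on $M\times(-1,1)$. For $N\in\mathbb N$, let $X_N$ consist of those $U\in X$ such that
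$$\Big|\frac{d^k}{dt^k}\Big|_{t=0}U(\exp t\xi,0)\Big|\le N^{k+1}k!\qquad\text{for all }k\ge0\text{ and all unit vectors }\xi\in TM .$$
The function $(\xi,t)\mapsto U(\exp t\xi,0)$ is analytic and the unit tangent bundle is compact, so $X=\bigcup_NX_N$. Each $X_N$ is closed, convex and symmetric. By Baire's theorem, some $X_N$ contains a ball about $0$. The derivatives above are therefore at most $CN^kk!\,\|U\|_\infty$ for every $U\in X$.

Apply this to the usual harmonic lift $U(x,y)=u(x)e^{\sqrt\lambda\,y}$. At every real point, the Taylor series of $u\circ\sigma$ converges in the disc of radius $1/(2N)$ and is bounded there by $Ce^{\sqrt\lambda}\|u\|_\infty$. These series agree on overlaps, because $u\circ\sigma$ is analytic. Multiplying all lengths by $4N$ gives (A). ∎

**Proof of (B).** Write $S=\sup_{B(p,s)}|u|$. Take a unit-speed geodesic with $\sigma(0)=p$ and $|u(\sigma(d))|=\|u\|_\infty$, where $0\le d\le\operatorname{diam}M$. By (A),
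$$F(z)=(u\circ\sigma)\Big(\log\frac{1+z}{1-z}\Big)$$
is holomorphic in the unit disc and bounded by $e^{C\sqrt\lambda}\|u\|_\infty$. Put
$$q=\tanh\frac d2,\qquad q_0=\max\Big\{\frac12,\ \tanh\frac{\operatorname{diam}M}2\Big\},\qquad a=\frac{(1-q_0)s}2\le\frac s4 .$$
Then $|F(q)|=\|u\|_\infty$, and $|F|\le S$ on $[0,a]$.

Let $P$ be the polynomial of degree at most $k$ that interpolates $F$ at $z_j=ja/k$, for $0\le j\le k$. Lagrange's formula gives
$$|P(q)|\le S\sum_{j=0}^k\frac{(k/a)^k}{j!\,(k-j)!}\le(2e/a)^kS .$$
By the residue theorem, for $q_0<\rho<1$,
$$F(q)-P(q)=\frac1{2\pi\mathrm i}\oint_{|z|=\rho}\frac{F(z)}{z-q}\prod_{j=0}^k\frac{q-z_j}{z-z_j}\,dz .$$
We have $|q-z_j|\le q_0$ and $1-z_j\ge(1+q_0)/2$. Letting $\rho\to1$, we get
$$|F(q)-P(q)|\le\frac{e^{C\sqrt\lambda}}{1-q_0}\Big(\frac{2q_0}{1+q_0}\Big)^{k+1}\|u\|_\infty .$$
For $k=\lceil C'\sqrt\lambda\,\rceil$ with $C'=C'(M,g)$ large, this is at most $\frac12\|u\|_\infty$. Hence $\|u\|_\infty\le2(2e/a)^kS\le s^{-C\sqrt\lambda}S$. ∎

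## 5. The theorem on good cubes

Now let $g$ be merely smooth. As in [G], fix $\delta>1$ and a finite atlas in which $g$ lies between $\frac14$ and $4$ times the Euclidean metric. (Georgiev takes $\delta=16\sqrt n$.) In each chart, take non-overlapping closed cubes $Q$ of side $h$ whose concentric dilates $\delta Q$ lie in the chart.

Call $Q$ *$\gamma$-good* if $\int_{\delta Q}u^2\le\gamma\int_Qu^2$. Let $\Gamma$ be the union of the good cubes, and set
$$\tau=\int_{\Omega\cap\Gamma}u^2\Big/\int_\Omega u^2 .$$
We may assume $\gamma\ge1$, since otherwise $\tau=0$.

**Theorem 4.** *Let $0<\varepsilon\le\frac12$. If none of the cubes is contained in $\Omega$, then*
$$h\ge c\,\gamma^{-\varepsilon}\tau^{1/2}\lambda^{-1/2},$$
*where $c>0$ depends only on $n$, $\delta$, $\varepsilon$ and the number of charts.*

In [G] the side length is $h=8\max_ir_i$, where $r_i$ is the Euclidean inner radius of $\Omega$ in the $i$-th chart. For this choice no cube lies in $\Omega$, and $h\le16\operatorname{inrad}\Omega$. Taking $\varepsilon=\frac13\le\frac{n-2}n$ gives [G, Theorem 1.3]:
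$$\operatorname{inrad}\Omega\ge c\,\gamma^{(2-n)/n}\tau^{1/2}\lambda^{-1/2}.$$

We keep the scheme of [Man, G], which is to sum local Poincaré inequalities. Using a small exponent in the local maximum principle removes the need for Maz'ya's capacity inequalities. We quote two textbook facts about uniformly elliptic equations in divergence form with bounded coefficients.

* *Harnack's inequality* [GT, Corollary 8.21]. On a compact subset of a domain, a nonnegative solution satisfies $\sup\le C\inf$.
* *The local maximum principle* [HL, Theorem 4.1]. For every $p>0$ and $D'\Subset D$, a solution $u$ in $D$ satisfies $\sup_{D'}u^-\le C\|u^-\|_{L^p(D)}$, where $u^-=\max(-u,0)$.

The constants depend only on the sets, the ellipticity and coefficient bounds, and $p$.

*Proof of Theorem 4.* We may assume that $u>0$ in $\Omega$. We may also assume $\lambda h^2\le1$, since otherwise the conclusion is immediate. Put $p=2\varepsilon\le1$ and $v=u\mathbf 1_\Omega$. The function $v$ is Lipschitz. Testing the equation against $(v-t)_+$ and letting $t\downarrow0$ gives $\int|\nabla v|^2=\lambda\int v^2$.

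We claim that every good cube satisfies
$$\int_Qv^2\le C\gamma^ph^2\int_{\delta Q}|\nabla v|^2 . \tag{4}$$
This is trivial if $Q$ misses $\Omega$. Otherwise $Q$ meets $\partial\Omega$, so $u(q)=0$ for some $q\in Q$. Rescale so that $h=1$. The eigenvalue is now at most $1$, and the coefficient bounds are uniform.

Let $Q'=\frac{1+\delta}2Q$ and $a=\sup_{Q'}u^-$. The function $u(x)e^{\sqrt\lambda\,y}+3a$ is harmonic and nonnegative on $Q'\times(-1,1)$, and it equals $3a$ at $(q,0)$. Harnack's inequality gives $\sup_Q|u|\le Ca$.

Let $Z=\{u<0\}\cap\delta Q$. By the local maximum principle, Hölder's inequality and goodness,
$$\|u\|_{L^2(Q)}\le Ca\le C\|u^-\|_{L^p(\delta Q)}\le C|Z|^{\frac1p-\frac12}\gamma^{\frac12}\|u\|_{L^2(Q)} .$$
The left side is nonzero because $Q$ meets $\Omega$. Hence $|Z|\ge c\gamma^{-p/(2-p)}\ge c\gamma^{-p}$. Since $v=0$ on $Z$, the ordinary Poincaré inequality gives
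$$|Z|\int_{Q}v^2\le\iint_{\delta Q\times\delta Q}\big(v(x)-v(x')\big)^2\,dx\,dx'\le C\int_{\delta Q}|\nabla v|^2 .$$
Scaling back proves (4).

The cubes $\delta Q$ have bounded overlap. Summing (4) over the good cubes yields
$$\tau\int v^2\le C\gamma^{2\varepsilon}h^2\int|\nabla v|^2=C\gamma^{2\varepsilon}h^2\lambda\int v^2 ,$$
which is the assertion. ∎
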